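\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\D}{\mathcal{D}}
\newcommand{\Hy}{\mathcal{H}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\DomEnum}{\textsc{Dom-Enum}}
\newcommand{\visit}{\mathtt{Visit}}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{Enumerating minimal dominating sets\\ in $(K_t+K_2)$-free graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bonamy, Defrain, Heinrich, Pilipczuk, and Raymond proved that the minimal dominating sets of $(K_t+K_2)$-free graphs can be enumerated in output-polynomial time and polynomial space.
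We give a short, self-contained proof.
Its main point is that Berge's textbook algorithm is already output-polynomial on $K_t$-free graphs, once the vertices are suitably ordered.
As a by-product, the degree of the running time drops from exponential to linear in~$t$, and the space becomes quadratic for all~$t$.
\end{abstract}

\section{Introduction}\label{sec:intro}

An enumeration problem asks for all the solutions of an instance.
As these can be exponentially many, one looks for \emph{output-polynomial} algorithms, which run in time polynomial in the size of the instance and the number of solutions.
A central example is \DomEnum{}, the enumeration of the inclusion-wise minimal dominating sets of a graph.
It is equivalent to the enumeration of the minimal transversals of a hypergraph~\cite{KLMN14}, which can be done in output quasi-polynomial time~\cite{FK96}.
A recent preprint of Kobayashi, Kurita, and Wasa~\cite{KKW26} rules out output-polynomial time for these problems under the Exponential Time Hypothesis, which adds to the interest of the tractable graph classes.

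One of the broadest such classes is due to Bonamy, Defrain, Heinrich, Pilipczuk, and Raymond~\cite[Theorem~1.1]{BDHPR20}.
They gave an algorithm that, for every fixed~$t$, solves \DomEnum{} in output-polynomial time and polynomial space in graphs with no induced $K_t+K_2$, the disjoint union of a $t$-vertex clique and an edge.
These include all $K_t$-free graphs and, for $t\geq 3$, all bipartite graphs.
We reprove their theorem in the following sharper form.

\begin{theorem}\label{thm:main}
There is an algorithm that enumerates the minimal dominating sets of any $n$-vertex graph $G$ using $O(n^2)$ space.
If $G$ is $(K_t+K_2)$-free, where $t\geq 2$, and has $d$ minimal dominating sets, then it runs in time $O(n^{t+5}\cdot d^{\,t-1})$.
\end{theorem}

As in~\cite{BDHPR20}, the algorithm is not given~$t$.
The hidden constants are absolute.
The cases $t<2$ are contained in the case $t=2$, since $K_t+K_2$ is then an induced subgraph of $K_2+K_2$.

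The proof in~\cite{BDHPR20}, the only earlier one that we know of, builds on the ordered generation of Eiter, Gottlob, and Makino~\cite{EGM03}.
It extends partial solutions to a whole neighborhood at a time, so that each extension step is itself an enumeration problem.
This calls for a characterization of the candidate extensions, two mutually recursive algorithms, and a simulation that removes repetitions at every level of the recursion.
For $K_t$-free graphs and fixed~$t$, the resulting bounds are $O(n^{2^{t+1}}d^{\,2^t})$ time and $O(n^{t+1})$ space.

We instead dominate one more \emph{vertex} at a time.
This is the classical method known as Berge multiplication~\cite{Ber89}.
Its extension step is trivial and it produces no repetitions.
The only danger is that the partial solutions may far outnumber the final ones, and for some hypergraphs they do so in every order~\cite{Tak07}.
Our contribution is Lemma~\ref{lem:order}: the vertices of a $K_t$-free graph can be ordered so that every prefix is a union of fewer than $t$ single vertices and fewer than $t$ sets of the form $V(G)\setminus N[Z]$.
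Two standard inequalities then show that each prefix has at most $(nd)^{t-1}$ minimal dominating sets.

The other ingredients are known, and we include their short proofs.
The strategy of ordering hyperedges so that Berge multiplication stays within a power of the output size is that of Boros, Elbassioni, and Makino~\cite{BEM10}, who applied it to hypergraphs of bounded hyperedge size or bounded degree, among others.
Our order comes from the split into neighbors and non-neighbors that is familiar from the proof of Ramsey's theorem.
In the language of~\cite{BDHPR20}, it is a peeling whose layers are peeled in turn, and as there, we use that the clique number drops inside a neighborhood.
The passage from $K_t$ to $K_t+K_2$, by guessing an edge of the solution, is also taken from~\cite{BDHPR20}.

Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:berge} recalls Berge multiplication.
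We treat $K_t$-free graphs in Section~\ref{sec:kt} and prove Theorem~\ref{thm:main} in Section~\ref{sec:ktk2}.
Sections~\ref{sec:limits} and~\ref{sec:concl} contain remarks and open questions.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs and domination.}
Throughout, $G$ is a simple graph on $V=\{1,\dots,n\}$, $n\geq 1$, stored as an adjacency matrix.
It is \emph{$H$-free} if it has no induced copy of~$H$.
We write $N(v)$ for the set of neighbors of~$v$, and put $N[v]=N(v)\cup\{v\}$ and $N[Z]=\bigcup_{z\in Z}N[z]$.
For $A\subseteq V$, let $\omega(A)$ be the largest size of a clique contained in~$A$.
A set $D\subseteq V$ \emph{dominates} $A$ if $A\subseteq N[D]$, and $\D(A)$ is the family of inclusion-wise minimal such sets.
Its members need not be contained in~$A$.
The minimal dominating sets of $G$ are the members of $\D(V)$.

\paragraph{Hypergraphs.}
A \emph{hypergraph} $\Hy$ is a list $(E_1,\dots,E_m)$ of non-empty subsets of~$V$, its \emph{hyperedges}.
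Its \emph{prefixes} are the lists $(E_1,\dots,E_i)$ for $0\leq i\leq m$.
A \emph{transversal} of $\Hy$ is a subset of $V$ that meets every hyperedge.
The family $\Tr(\Hy)$ of inclusion-wise minimal transversals is non-empty, and does not depend on the order or multiplicity of the hyperedges.
For $Z\subseteq V$, the hypergraph $\Hy-Z$ consists of the hyperedges of $\Hy$ that are disjoint from~$Z$.

For $A\subseteq V$, let $\Nb(A)$ be the hypergraph with hyperedges $N[a]$, $a\in A$.
Since a set $Z$ meets $N[a]$ exactly when $a\in N[Z]$, we have
\begin{equation}\label{eq:dict}
  \Tr(\Nb(A))=\D(A)
  \qquad\text{and}\qquad
  \Nb(A)-Z=\Nb(A\setminus N[Z]).
\end{equation}

\paragraph{Enumeration.}
To \emph{enumerate} a family is to output each of its members exactly once.
We work in the RAM model, and space bounds do not count the output.

\section{Berge multiplication in hypergraphs}\label{sec:berge}

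Berge multiplication computes the minimal transversals of longer and longer prefixes of a hypergraph.
We use its depth-first form, which needs little space; see~\cite{KS05,MU14}.

\begin{lemma}\label{lem:berge}
There is an algorithm that, given $\Hy=(E_1,\dots,E_m)$, enumerates $\Tr(\Hy)$ in time $O(n^2(m+1)^2\,b)$, where $b$ is the largest number of minimal transversals of a prefix of~$\Hy$.
It uses $O(n+m)$ space besides its input.
\end{lemma}

\begin{proof}
Let $\T_i=\Tr(E_1,\dots,E_i)$, so that $\T_0=\{\emptyset\}$.
We run $\visit(\emptyset,0)$, where $\visit$ is the following procedure.
\begin{quote}
$\visit(T,i)$: if $i=m$, output $T$.
Otherwise, for each set $T'$ obtained by adding at most one vertex to~$T$, call $\visit(T',i+1)$ if $T'\in\T_{i+1}$.
\end{quote}

Every $T'\in\T_{i+1}$ contains some $T\in\T_i$.
We claim that $T$ is unique and that $|T'\setminus T|\leq 1$.
If $T'\in\T_i$, then $T=T'$.
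Otherwise $T\subsetneq T'$, so $T$ misses $E_{i+1}$ by the minimality of~$T'$.
For $x\in T'\cap E_{i+1}$, the same minimality gives $T'=T\cup\{x\}$.
Hence $T=T'\setminus E_{i+1}$, and the claim holds.
By induction on~$i$, it follows that $\visit(T,i)$ is called exactly once for each $T\in\T_i$.
Thus the algorithm enumerates~$\T_m$, and it makes at most $(m+1)b$ calls.

A call tests at most $n+1$ sets~$T'$.
Each test takes $O(nm)$ time and $O(n)$ space: we check that none of $T'\cap E_1,\dots,T'\cap E_{i+1}$ is empty and that each vertex of $T'$ is alone in one of them.
Apart from this, we store only the current set and, for each level of the recursion, the vertex being tried.
\end{proof}

To bound $b$ we use two standard inequalities.
The second one underlies ordered generation~\cite{EGM03}, and appears for domination as~\cite[Lemma~3.3]{BDHPR20}.

\begin{lemma}\label{lem:count}
For all hypergraphs $\Hy,\Hy'$ and every $Z\subseteq V$:
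\begin{enumerate}[(i)]
  \item $|\Tr(\Hy\cup\Hy')|\leq|\Tr(\Hy)|\cdot|\Tr(\Hy')|$;
  \item $|\Tr(\Hy-Z)|\leq|\Tr(\Hy)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Any $X\in\Tr(\Hy\cup\Hy')$ contains some $T\in\Tr(\Hy)$ and some $T'\in\Tr(\Hy')$.
By minimality, $X=T\cup T'$.

(ii) For any $X\in\Tr(\Hy-Z)$, the set $X\cup Z$ is a transversal of~$\Hy$, so it contains some $T\in\Tr(\Hy)$.
Then $T\setminus Z$ is a transversal of $\Hy-Z$ contained in~$X$.
By minimality, $X=T\setminus Z$.
\end{proof}

By~\eqref{eq:dict}, for all $A,B,Z\subseteq V$ this gives
\begin{equation}\label{eq:count}
  |\D(A\cup B)|\leq|\D(A)|\cdot|\D(B)|
  \qquad\text{and}\qquad
  |\D(A\setminus N[Z])|\leq|\D(A)|.
\end{equation}

\section{Minimal dominating sets in \texorpdfstring{$K_t$}{Kt}-free graphs}\label{sec:kt}

We define an ordering $\sigma(A)$ of each set $A\subseteq V$.
The ordering $\sigma(\emptyset)$ is empty.
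If $A\neq\emptyset$ and $v$ is its smallest vertex, then $\sigma(A)$ is the concatenation
\[
  \sigma(A)\;=\;\sigma(A\setminus N[v]),\ \ v,\ \ \sigma(A\cap N(v)).
\]
Each vertex of $A$ plays the role of $v$ once, so $\sigma(A)$ can be computed in $O(n^2)$ time and space.
A \emph{prefix} of $\sigma(A)$ is the set of its first $i$ vertices, for some $0\leq i\leq|A|$.

\begin{lemma}\label{lem:order}
Every prefix $P$ of $\sigma(A)$ can be written as
\[
  P=\{v_1,\dots,v_k\}\cup(A\setminus N[Z_1])\cup\dots\cup(A\setminus N[Z_k])
\]
for some $k\leq\omega(A)$, vertices $v_1,\dots,v_k$, and sets $Z_1,\dots,Z_k\subseteq V$.
\end{lemma}

\begin{proof}
We use induction on~$|A|$, taking $k=0$ when $A=\emptyset$.
Otherwise, let $v$ be the smallest vertex of~$A$, and put $A_0=A\setminus N[v]$ and $A_1=A\cap N(v)$.

If $v\notin P$, then $P$ is a prefix of $\sigma(A_0)$.
The expression given by induction has the required form, because $\omega(A_0)\leq\omega(A)$ and $A_0\setminus N[Z]=A\setminus N[Z\cup\{v\}]$ for every~$Z$.

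If $v\in P$, then $P$ consists of $A_0$, $v$, and a prefix of $\sigma(A_1)$.
By induction,
\[
  P=(A\setminus N[v])\cup\{v\}\cup\{v_1,\dots,v_k\}\cup(A_1\setminus N[Z_1])\cup\dots\cup(A_1\setminus N[Z_k])
\]
with $k\leq\omega(A_1)$.
As $v$ is adjacent to all of~$A_1$, we have $k+1\leq\omega(A)$.
The equality remains true when $A_1$ is replaced by~$A$, since $A\setminus A_1=A_0\cup\{v\}$ is contained in~$P$.
We conclude by setting $v_{k+1}=v$ and $Z_{k+1}=\{v\}$.
\end{proof}

\begin{theorem}\label{thm:kt}
There is an algorithm that, given $G$ and $A\subseteq V$, enumerates $\D(A)$ in time
\[
  O\bigl(n^4\cdot(n\cdot|\D(A)|)^{\omega(A)}\bigr)
\]
and $O(n^2)$ space.
\end{theorem}

\begin{proof}
List the hyperedges of $\Nb(A)$ in the order $\sigma(A)$ and run the algorithm of Lemma~\ref{lem:berge}.
Here $m\leq n$, and by~\eqref{eq:dict} we have $b=|\D(P)|$ for some prefix $P$ of $\sigma(A)$.
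Write $P$ as in Lemma~\ref{lem:order}.
Since $|\D(\{v\})|=|N[v]|\leq n$ for every vertex~$v$, the inequalities~\eqref{eq:count} yield
\[
  |\D(P)|\;\leq\;\prod_{j=1}^{k}|\D(\{v_j\})|\cdot|\D(A\setminus N[Z_j])|
  \;\leq\;(n\cdot|\D(A)|)^{\omega(A)}.\qedhere
\]
\end{proof}

Taking $A=V$, we enumerate the $d$ minimal dominating sets of a $K_t$-free graph in time $O(n^{t+3}d^{\,t-1})$.
For $t=3$ this is quadratic in~$d$, a bound that is obtained in~\cite[Theorem~4.4]{BDHPR20} by a separate argument through split graphs.

\section{Forbidding \texorpdfstring{$K_t+K_2$}{Kt+K2}}\label{sec:ktk2}

Let $d=|\D(V)|$.
Following~\cite[Theorem~6.1]{BDHPR20}, we separate the minimal dominating sets that are independent from those that contain an edge.
The former can be enumerated in any graph by the algorithm of Tsukiyama et al.~\cite{TIAS77}.
The lemmas of Section~\ref{sec:berge} also suffice.

\begin{lemma}\label{lem:mis}
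The independent members of $\D(V)$ can be enumerated in time $O(n^6d)$ and $O(n^2)$ space.
\end{lemma}

\begin{proof}
These sets are the maximal independent sets of~$G$.
In other words, they are the complements of the members of $\Tr(\Hy)$, where $\Hy$ is the list of edges of~$G$.
In particular $|\Tr(\Hy)|\leq d$.
Sort the edges by increasing larger endpoint.
A non-empty prefix of $\Hy$ is then, for some~$i$, the union of $\Hy-\{i,\dots,n\}$ and a star with center~$i$.
A star has two minimal transversals: its center and its set of leaves.
So $b\leq 2d$ by Lemma~\ref{lem:count}, and we apply Lemma~\ref{lem:berge} with $m<n^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first output the independent members of $\D(V)$ using Lemma~\ref{lem:mis}.
Then, for each edge $uv$, we put $A_{uv}=V\setminus N[\{u,v\}]$ and enumerate $\D(A_{uv})$ using Theorem~\ref{thm:kt}.
Whenever a set $X$ is produced, we output $D=X\cup\{u,v\}$ if $D\in\D(V)$ and $uv$ is the lexicographically first edge with both ends in~$D$.
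This test takes $O(n^2)$ time, and the whole algorithm uses $O(n^2)$ space.

Every output belongs to $\D(V)$.
Conversely, let $D\in\D(V)$ contain an edge, and let $uv$ be the first one.
A set $X$ dominates $A_{uv}$ if and only if $X\cup\{u,v\}$ dominates~$V$.
Hence $D\setminus\{u,v\}\in\D(A_{uv})$, and $D$ is output.
It is output only once, because the members of $\D(A_{uv})$ contain neither $u$ nor~$v$, as these dominate no vertex of~$A_{uv}$.

If $G$ is $(K_t+K_2)$-free, then $\omega(A_{uv})\leq t-1$, since a clique of size $t$ in $A_{uv}$ would induce $K_t+K_2$ together with $u$ and~$v$.
Moreover $|\D(A_{uv})|\leq d$ by~\eqref{eq:count}.
So each of the fewer than $n^2$ edges costs $O(n^4(nd)^{t-1})$ time, and the total, including the first phase, is $O(n^{t+5}d^{\,t-1})$.
\end{proof}

\section{Limitations of the technique}\label{sec:limits}

The order cannot be chosen arbitrarily, even in forests.
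Let $G$ consist of $k$ disjoint stars with $2^k$ vertices each.
Then $n=k2^k$ and $d=2^k$, while the set $P$ of centers has $|\D(P)|=2^{k^2}$.
Thus Berge multiplication is not output-polynomial when the centers come first.

With the order $\sigma$, the search may still meet dead ends.
For the path with edges $12$ and $13$ we have $\sigma(V)=(1,2,3)$, and the set $\{3\}\in\D(\{1\})$ is contained in no member of $\D(\{1,2\})$.
Our analysis bounds the total number of calls, and gives no polynomial bound on the delay between two outputs.

Finally, the exponent in Theorem~\ref{thm:kt} grows with the clique number.
We do not reprove the additional results of~\cite{BDHPR20} on paw-free and diamond-free graphs, which may contain large cliques.

\section{Directions for further research}\label{sec:concl}

We do not know whether the exponent of $d$ in Theorem~\ref{thm:main} can be made independent of~$t$.
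Among the questions raised in~\cite{BDHPR20}, polynomial delay in bipartite graphs and output-polynomial time in $C_4$-free and in $(K_3+K_3)$-free graphs are still listed as open in~\cite{KKW26}.
For the last two, Lemma~\ref{lem:berge} shows that it would be enough to compute, in polynomial time, a vertex order in which $|\D(P)|$ is polynomial in $n$ and $d$ for every prefix~$P$.

\end{document}
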